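\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\pr}{\underline{r}}

\title{Optimal Bounds for Imperfect-Recall Abstractions in Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Large imperfect-information games are commonly solved through abstractions in which the players forget. For a class of such abstractions, Kroer and Sandholm bounded the loss of an abstract equilibrium in the original game. With reward error $\rho$ and $H$ decisions per player, their bound is $2H\rho$ plus chance terms. We determine the optimal bounds. Consider any information abstraction of a game with payoffs in $[0,1]$, and suppose that the next steps from merged information sets agree, up to $\rho$ in payoff, except with probability $\tau$. We show that an abstract Nash equilibrium loses at most $1-(1-\rho)(1-\tau)^H$, and that this is the exact worst case. In particular, the reward error is paid once, whatever the height. In the Kroer--Sandholm class without payoff scaling, a relative error $\eta$ in nature's probabilities costs at most $\eta\sqrt H/4$, which is tight up to a constant.

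We also find the exact worst case for strategies with bounded immediate regret, and the optimal coefficient of $\rho$ when payoffs may be rescaled. Counterfactual regret minimization can lose $H\rho$ even without chance error. We give a pessimistic variant with the same regret tables that loses only $\rho$. Along the way, we show that the distribution error term of the earlier bound needs a correction.
\end{abstract}

\section{Introduction}

When an extensive-form game is too large to solve, a standard remedy is to merge information sets, solve the smaller game, and play the result in the original one. The merges that work well in poker make players forget earlier observations~\cite{Waugh09b}. A guarantee for this procedure should say how much a player who remembers everything can gain by deviating.

Gilpin and Sandholm~\cite{GS07} gave conditions under which nothing is lost. Lossy abstraction is more delicate, since refining an abstraction can make its equilibria worse~\cite{Waugh09a}. Lanctot et al.~\cite{Lanctot12} bounded the regret of counterfactual regret minimization (CFR)~\cite{Zinkevich07} in skew well-formed abstractions. Kroer and Sandholm proved algorithm-independent bounds, first for perfect-recall abstractions~\cite{KS14} and then for the imperfect-recall class of \emph{chance-relaxed skew well-formed} (CRSWF) games~\cite{KS16}. The latter paper is our starting point. As its authors observe, its reward term grows linearly with the height of the game, while the perfect-recall term does not. Their later framework~\cite{KS18} handles approximate equilibria and action abstraction through an exact ex-post decomposition. It assumes an acyclic abstraction, and its ex-ante bounds are comparable to the earlier ones. \v{C}erm\'ak et al.~\cite{Cermak20} instead refine an abstraction until a target loss is met. Tang et al.~\cite{Tang24} prove that equilibria in compressed strategies exist when the compression is exactly sufficient.

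We show that imperfect recall does not by itself force a dependence on height, and we identify what does. The table gives the picture for CRSWF games with reward error $\rho$ and no chance error. ``Scaled'' means that payoffs may be multiplied by a constant before two information sets are compared. Every coefficient in the last column is optimal.

\begin{center}
\begin{tabular}{llcc}
\hline
Abstract solution & Payoffs & Bound in \cite{KS16} & Optimal bound\\
\hline
Nash equilibrium & unscaled & $2H\rho$ & $\rho$\\
Nash equilibrium & scaled & $2H\rho$ & $H\rho$\\
zero immediate regret & unscaled & $2H\rho$ & $(H+1)\rho$\\
zero immediate regret & scaled & $2H\rho$ & $2H\rho$\\
zero pessimistic regret (Section~\ref{sec:main}) & unscaled & -- & $\rho$\\
\hline
\end{tabular}
\end{center}

Our main results, Theorems~\ref{thm:main} and~\ref{thm:nash}, apply to every information abstraction. They need no bijections between subtrees, and they allow cycles and absent-mindedness. As in~\cite{KS16}, errors are weighted by reach probability. However, two merged sets are compared only up to the player's next decision, rather than over their whole subtrees. The theorems yield the exact worst case for additive chance error, and a $\sqrt H$ dependence for relative chance error. We then show that abstract profiles meeting these bounds exist, give a variant of CFR that pays the reward error once, and prove matching lower bounds.

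Our technique comes from Markov decision processes, which is what a player faces once the opponents are fixed. We evaluate a merged set by its worst member, as in the bounded-parameter models of Givan et al.~\cite{Givan00} and the robust aggregation of Petrik and Subramanian~\cite{Petrik14}. In that literature it is known that the right aggregation method saves a factor of the horizon~\cite{VanRoy06,Petrik14,Dong19}, and that one-step errors control the loss~\cite{Subramanian22}. Lobel and Parr~\cite{Lobel24} obtained a tight simulation lemma by tracking the overlap of two processes, and we use the same idea. Their bound doubles when passing from evaluation to optimization, whereas ours does not. What we add is the application to imperfect-recall games, the exact worst cases, and a regret minimizer that tolerates changing opponents.

\section{Games, abstractions and error terms}

Let $\Gamma$ be a finite extensive-form game with perfect recall and payoffs in $[0,1]$. An \emph{abstraction} $\Gamma'$ groups the information sets of each player into \emph{classes} whose members have the same actions. We write $f_I$ for the class of $I$, and call two sets in one class \emph{merged}. A behavioral strategy is \emph{abstract} if it is constant on classes. These are the strategies of $\Gamma'$, and they can be played in $\Gamma$ as they are.

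Throughout, we fix a player $i$ and abstract strategies $\sigma_{-i}$ of the others, and drop $i$ from the notation. For a node $z$, let $\pi_0(z)$ be the product of nature's probabilities on the path to $z$. Let $p(z)$ be the product of the probabilities of nature and the other players. For an information set $I$ of player $i$, let $p(I)$ be the sum of $p$ over its nodes. We call $I$ \emph{reachable} if $p(I)>0$. A function applied to a collection denotes the sum over that collection. The \emph{height} $h(I)$ is the largest number of decisions of player $i$ on a path starting at $I$, counting $I$. All heights, for all players, are at most $H$.

Let $Z_I$ be the set of leaves below $I$. Let $Z(I,a)$ be the leaves, and $D(I,a)$ the information sets of player $i$, at which her most recent move was $a$ at $I$. The elements of $Z(I,a)\cup D(I,a)$ are the \emph{steps} from $(I,a)$. By perfect recall,
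\begin{equation}\label{eq:flow}
p(I)=p(Z(I,a))+p(D(I,a)).
\end{equation}
We define $Z(\emptyset)$ and $D(\emptyset)$ in the same way for the case that she has not yet moved. Their total mass is $1$.

\subsection{Value functions}

Put $G(I,a)=\sum_{z\in Z(I,a)}p(z)u(z)$, and define $G(\emptyset)$ likewise. For a function $\Phi$ on information sets, put
\[
\B\Phi(I,a)=G(I,a)+\sum_{K\in D(I,a)}\Phi(K).
\]
The counterfactual value of a strategy $\sigma$ is given by $v^\sigma(I)=\sum_a\sigma(I,a)\,\B v^\sigma(I,a)$. Its expected payoff is $U(\sigma)=G(\emptyset)+v^\sigma(D(\emptyset))$. For reachable $I$, let $V^\sigma(I)=v^\sigma(I)/p(I)$ and $Q^\sigma(I,a)=\B v^\sigma(I,a)/p(I)$. Let $V^*(I)$ be the maximum of $V^\sigma(I)$ over all strategies of player $i$ in $\Gamma$. At leaves we set $V^*=V^\sigma=u$.

For a pure strategy $\mu$ in $\Gamma$, let $R(\mu,I)$ consist of $I$ and the later sets of player $i$ that are consistent with playing $\mu$ from $I$ onward. Let $R(\mu)$ be the disjoint union of the $R(\mu,I)$ over $I\in D(\emptyset)$. Then $p(R(\mu))\le H$, because this is her expected number of decisions under $\mu$. For every $\Phi$, the following sum telescopes:
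\begin{equation}\label{eq:tele}
v^\mu(I)-\Phi(I)=\sum_{K\in R(\mu,I)}\bigl[\B\Phi(K,\mu(K))-\Phi(K)\bigr].
\end{equation}

\subsection{Equilibrium concepts}

A profile is an \emph{$\epsilon$-Nash equilibrium} of $\Gamma$ if no player gains more than $\epsilon$ by deviating. For $\Gamma'$, only abstract deviations count. Following~\cite{KS14,KS16}, a profile is an \emph{$\epsilon$-self-trembling equilibrium} of $\Gamma$ if $V^*(I)-V^\sigma(I)\le\epsilon$ for every player and every reachable $I$. This implies that it is $\epsilon$-Nash, since $p(D(\emptyset))\le1$.

An abstract profile has \emph{immediate regret at most $r$}, where $r\ge0$, if for every class and action $a$, the average of $Q^\sigma(J,a)-V^\sigma(J)$ over the reachable members $J$ is at most $r$. As in~\cite{KS16}, members are weighted by their probability under $\sigma$, and arbitrarily if the class has probability zero.

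\subsection{CRSWF games}

\begin{definition}[\cite{KS16}]\label{def:crswf}
The abstraction is \emph{CRSWF} if for all merged sets $I,J$ of any player $i$ there is a bijection $\phi:Z_I\to Z_J$ with two properties.
\begin{enumerate}
\item The other players, excluding nature, have the same sequence of (class, action) pairs on the paths to $z$ and to $\phi(z)$.
\item Player $i$ has the same such sequence from $I$ to $z$ as from $J$ to $\phi(z)$.
\end{enumerate}
\end{definition}

We say that the \emph{reward error} is at most $\rho$ if each pair has a scale $\delta_{I,J}\ge0$ with $|u(z)-\delta_{I,J}u(\phi(z))|\le\rho$ on $Z_I$. The abstraction is \emph{unscaled} if all scales are $1$. The \emph{relative chance error} is at most $\eta$ if each pair has a constant $\lambda>0$ with
\[
\lambda\,\pi_0(\phi(z))\le\pi_0(z)\le e^\eta\lambda\,\pi_0(\phi(z))\qquad(z\in Z_I).
\]
The case $\eta=0$, which we call having no chance error, is the condition of Lanctot et al.~\cite{Lanctot12}.

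\begin{lemma}\label{lem:crswf}
Let $I,J$ be merged in a CRSWF abstraction. Then $h(I)=h(J)$, and $\phi$ maps $Z(I,a)$ onto $Z(J,a)$. If the relative chance error is at most $\eta$, then $\lambda b'\le b\le e^\eta\lambda b'$ whenever $(b,b')$ is one of
\[
\bigl(p(z),p(\phi(z))\bigr),\qquad \bigl(p(I),p(J)\bigr),\qquad \bigl(p(D(I,a)\cap x),\,p(D(J,a)\cap x)\bigr),
\]
where $x$ is any class.
\end{lemma}
\begin{proof}
Property 2 gives the first two claims, and property 1 gives the inequality for leaves. Let $\nu(z)$ be the probability that uniform play by $i$ from $I$ onward takes the actions leading to $z$. Property 2 shows that $\phi$ preserves $\nu$. By~\eqref{eq:flow}, $p(I)=\sum_{z\in Z_I}\nu(z)p(z)$. Restrict this sum to leaves for which $i$ plays $a$ and next acts in $x$. The result is $p(D(I,a)\cap x)$ divided by the number of actions at $I$. Since $\phi$ respects the restriction, the other two inequalities follow by summing the first.
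\end{proof}

Theorems 1 and 2 of~\cite{KS16} bound a player's gain from deviating by
\begin{equation}\label{eq:KS}
\max_\mu\sum_{I\in R(\mu)}p(I)\max_{J\in f_I}\bigl(\delta_{I,J}\,r+2\epsilon^R_{I,J}+2\epsilon^0_{I,J}+\epsilon^D_{I,J}\bigr),
\end{equation}
with $r=0$ for Nash equilibria. Here $\epsilon^R$ and $\epsilon^0$ are reward and transition errors over the whole subtree, averaged over the nodes of $I$. The distribution error $\epsilon^D$ sums the differences $|\pi_0(s)/\pi_0(I)-\pi_0(s')/\pi_0(J)|$ over corresponding nodes $s\in I$ and $s'\in J$, each multiplied by a bound on the payoffs below $s$.

The last term ignores the effect of the opponents on a player's beliefs, and for this reason~\eqref{eq:KS} can fail. Let player 2 secretly pick $j\in\{1,\dots,n\}$. Nature draws a fair bit and shows player 1 a binary signal. The signal equals the bit with probability $3/4$ if $j=1$, and with probability $1/2$ otherwise. Player 1 then guesses the bit. She receives $1$ if she is right, and otherwise player 2 receives $1$. Merge her two information sets, and let $\phi$ flip the signal. Then $\epsilon^R=\epsilon^0=0$. Each set has $\pi_0(I)=n/2$, and exactly two pairs of nodes differ in $\pi_0$, by $1/4$ each. So~\eqref{eq:KS} equals $1/n$. Every abstract profile pays $1/2$ to both players, and is a Nash equilibrium of $\Gamma'$ with zero immediate regret. Yet if player 2 picks $j=1$, player 1 gains $1/4$ by following the signal. Our error terms therefore include the opponents' probabilities.

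\subsection{One-step errors}

Now let $\Gamma'$ be arbitrary. Playing $a$ at a reachable set $I$ leads to a random step $s$, with probability $p(s)/p(I)$. The \emph{outcome} $O(I,a)$ is the payoff $u(s)$ if $s$ is a leaf, and the class $f_s$ otherwise.

\begin{definition}
Let $\rho,\tau\in[0,1]$. Two outcomes \emph{agree} if they are the same class, or are payoffs at most $\rho$ apart. The abstraction is \emph{$(\rho,\tau)$-close at $\sigma$} if, for every player, all merged reachable $I,J$ and all $a$, the outcomes $O(I,a)$ and $O(J,a)$ can be coupled to agree with probability at least $1-\tau$. We write
\[
\beta_h=1-(1-\rho)(1-\tau)^h,
\]
so that $\beta_0=\rho$ and $\beta_h=\tau+(1-\tau)\beta_{h-1}\le\rho+h\tau$.
\end{definition}

In an unscaled CRSWF abstraction with reward error $\rho$, plays ending at $z$ and at $\phi(z)$ have agreeing outcomes. So we may take $\tau$ to be the largest total variation distance between the entire continuations from $(I,a)$ and $(J,a)$, matched by $\phi$, with $i$ continuing uniformly. In particular, $\tau=0$ works when $\eta=0$. In general a much smaller $\tau$ may work, because later discrepancies do not count.

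For bounds weighted by reach probability, we use a \emph{weighting}: a function $w\ge0$ on player $i$'s information sets that is positive on the reachable ones. The \emph{standard weighting} is $w=p$. Other choices can absorb differences in stakes, as the scales $\delta_{I,J}$ do, or can be made independent of $\sigma_{-i}$. In formulas involving $w$, minima and maxima over a class range over its members of positive weight, and are $0$ if there are none. Put
\[
c(x)=\min_{K\in x}\frac{p(K)}{w(K)},\qquad W(I,a,x)=w(D(I,a)\cap x).
\]
The \emph{one-step error} is $e(I,a)=0$ if $w(I)=0$, and otherwise
\[
e(I,a)=\max_{J\in f_I}\Bigl\{G(I,a)-\tfrac{w(I)}{w(J)}G(J,a)+\sum_x c(x)\Bigl[W(I,a,x)-\tfrac{w(I)}{w(J)}W(J,a,x)\Bigr]^+\Bigr\}.
\]
For the standard weighting, this is $p(I)$ times the excess in expected immediate payoff plus the excess in the probabilities of the next classes.

\section{Strategies from abstract near-equilibria pay each error once}\label{sec:main}

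Immediate regret is computed from true continuation values, so an error at a leaf enters every decision above it. We avoid this by giving each class a single value and passing only that value upward.

Let $\mathcal L=\prod_x[0,c(x)]$. For $\ell\in\mathcal L$, put
\[
\Phi_\ell(K)=w(K)\,\ell(f_K),\qquad q_\ell(x,a)=\min_{J\in x}\frac{\B\Phi_\ell(J,a)}{w(J)}.
\]
We call $\ell$ a \emph{pessimistic value} of an abstract strategy $\sigma$ if $\ell(x)=\sum_a\sigma(x,a)q_\ell(x,a)$ for all $x$. The corresponding \emph{pessimistic regrets} are $\pr(x,a)=q_\ell(x,a)-\ell(x)$.

\begin{proposition}\label{prop:pess}
Fix any abstraction and weighting. Every abstract strategy has a pessimistic value, and some pure abstract strategy has one with $\pr\le0$. If $\ell$ is a pessimistic value of $\sigma$, then for all $I$ and $a$,
\[
\Phi_\ell(I)\le v^\sigma(I)\qquad\text{and}\qquad
\B\Phi_\ell(I,a)-\Phi_\ell(I)\le w(I)\,\pr(f_I,a)+e(I,a).
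\]
\end{proposition}
\begin{proof}
For $\ell\in\mathcal L$ we have $0\le\Phi_\ell\le p$. By~\eqref{eq:flow}, $0\le\B\Phi_\ell(J,a)\le p(J)$, and hence $0\le q_\ell(x,a)\le c(x)$. So the continuous maps $\ell\mapsto\sum_a\sigma(\cdot,a)q_\ell(\cdot,a)$ and $\ell\mapsto\max_aq_\ell(\cdot,a)$ send $\mathcal L$ to itself. Both have fixed points by Brouwer's theorem. A fixed point of the second map is a pessimistic value, with $\pr\le0$, of a strategy that picks a maximizing action in each class.

If $w(I)=0$, then $p(I)=0$ and all terms in the two inequalities vanish. Let $w(I)>0$. The first inequality follows by induction on height:
\[
\Phi_\ell(I)\le\sum_a\sigma(I,a)\,\B\Phi_\ell(I,a)\le\sum_a\sigma(I,a)\,\B v^\sigma(I,a)=v^\sigma(I).
\]
For the second, let $J$ attain the minimum in $q_\ell(f_I,a)$, and put $\delta=w(I)/w(J)$. Then
\[
\B\Phi_\ell(I,a)-w(I)q_\ell(f_I,a)=G(I,a)-\delta G(J,a)+\sum_x\ell(x)\bigl(W(I,a,x)-\delta W(J,a,x)\bigr).
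\]
This is at most $e(I,a)$, because $0\le\ell(x)\le c(x)$. Adding $w(I)\pr(f_I,a)$ to both sides finishes the proof.
\end{proof}

Our first main result is the counterpart of Theorem 1 of~\cite{KS16}.

\begin{theorem}\label{thm:main}
Let $\sigma$ be an abstract profile in any abstraction. Let $\ell$ be a pessimistic value of $\sigma_i$ for a weighting $w$.
\begin{enumerate}
\item[(a)] For every information set $I$ and every pure strategy $\mu$ in $\Gamma$,
\[
v^\mu(I)-v^\sigma(I)\le\sum_{K\in R(\mu,I)}\bigl[w(K)\,\pr(f_K,\mu(K))+e(K,\mu(K))\bigr].
\]
\end{enumerate}
Suppose further that $w=p$, that $\pr\le r$ for some $r\ge0$, and that $I$ is reachable and has height $h$.
\begin{enumerate}
\item[(b)] If the abstraction is $(\rho,\tau)$-close at $\sigma$, then $V^*(I)-V^\sigma(I)\le hr+\beta_h$.
\item[(c)] If it is unscaled CRSWF with reward error $\rho$ and relative chance error $\eta$, then
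\[
V^*(I)-V^\sigma(I)\le hr+\rho+\eta\sqrt h/4 .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), apply~\eqref{eq:tele} to $\Phi_\ell$ and use both inequalities of Proposition~\ref{prop:pess}.

Now let $w=p$, and extend $\ell$ to payoffs by $\ell(y)=y$. Then $\ell$ takes values in $[0,1]$, and $q_\ell(x,a)=\min_{J\in x}\E\,\ell(O(J,a))$. Since $\ell(f_I)\le V^\sigma(I)$, it is enough to prove (b) and (c) with $\ell(f_I)$ in place of $V^\sigma(I)$.

(b) We use induction on $h$. Let $a$ be optimal at $I$, and let $J$ attain the minimum in $q_\ell(f_I,a)$. Couple the step $s$ from $(I,a)$ with $O'=O(J,a)$ so that the outcomes agree with probability at least $1-\tau$. Then
\[
V^*(I)-\ell(f_I)\le r+\E\bigl[V^*(s)-\ell(O')\bigr].
\]
The bracket is always at most $1$. When the outcomes agree, it is at most $(h-1)r+\beta_{h-1}$. For a leaf this holds because $\rho\le\beta_{h-1}$, and for an information set it is the induction hypothesis. So the expectation is at most $(h-1)r+\beta_{h-1}+\tau(1-\beta_{h-1})=(h-1)r+\beta_h$.

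(c) We compare two random plays from $I$ in which player $i$ always takes an optimal action. Let $a$ be that action at a reachable set $K$. The first play takes the step $s$ with its true probability $P(s)=p(s)/p(K)$, and so earns $V^*(I)$. For the second, let $J$ attain the minimum in $q_\ell(f_K,a)$, and let $\phi$ be the bijection from $Z_K$ to $Z_J$. For a leaf $z$, and for a reachable set $K'\in D(K,a)\cap x$, put
\[
\tilde P(z)=\frac{p(\phi(z))}{p(J)},\qquad
\tilde P(K')=\frac{p(D(J,a)\cap x)}{p(J)}\cdot\frac{p(K')}{p(D(K,a)\cap x)}.
\]
By Lemma~\ref{lem:crswf} and~\eqref{eq:flow}, $\tilde P$ is a probability distribution with the same support as $P$. Moreover, $X=\log(\tilde P/P)$ ranges over an interval of length at most $\eta$.

Let $\tilde V(K)$ be the expected payoff of the second play from $K$. Under $\tilde P$, each next class has the same probability as from $(J,a)$. Each leaf $z$ has the probability of $\phi(z)$, and pays at most $\rho$ more. Induction on height therefore gives
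\[
\tilde V(K)\le q_\ell(f_K,a)+\rho+(h(K)-1)r\le\ell(f_K)+\rho+h(K)r.
\]
Hoeffding's lemma gives $0=\log\E_Pe^X\le\E_PX+\eta^2/8$, that is, $\mathrm{KL}(P\|\tilde P)\le\eta^2/8$. By the chain rule, the divergence between the two plays is at most $h\eta^2/8$. By Pinsker's inequality, their total variation distance is at most $\eta\sqrt h/4$. Hence $V^*(I)\le\tilde V(I)+\eta\sqrt h/4$.
\end{proof}

The divergence estimate in (c) is the one used to compose bounded-range mechanisms in differential privacy~\cite{CR21}.

Our second main result concerns ordinary Nash equilibria of the abstraction. Pessimistic values appear only in its proof.

\begin{theorem}\label{thm:nash}
Let $\sigma$ be an $\epsilon'$-Nash equilibrium of any abstraction $\Gamma'$. For every weighting, player $i$ gains at most
\begin{equation}\label{eq:nash}
\epsilon'+\max_\mu\sum_{I\in R(\mu)}e(I,\mu(I))
\end{equation}
by deviating in $\Gamma$. If $\Gamma'$ is $(\rho,\tau)$-close at $\sigma$, then $\sigma$ is an $\epsilon$-Nash equilibrium of $\Gamma$ with
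\[
\epsilon=\epsilon'+1-(1-\rho)(1-\tau)^H .
\]
If $\Gamma'$ is unscaled CRSWF with reward error $\rho$ and relative chance error $\eta$, then the same holds with $\epsilon=\epsilon'+\rho+\eta\sqrt H/4$.
\end{theorem}
\begin{proof}
Let $\sigma_i'$ be an abstract strategy with $\pr\le0$ against $\sigma_{-i}$, given by Proposition~\ref{prop:pess}. It is available in $\Gamma'$, so $U(\sigma_i')\le U(\sigma_i)+\epsilon'$. For every pure $\mu$,
\[
U(\mu)-U(\sigma_i')=\sum_{I\in D(\emptyset)}\bigl(v^\mu(I)-v^{\sigma'}(I)\bigr).
\]
Apply the three parts of Theorem~\ref{thm:main} to the summands. For the last two claims, use $w=p$, $r=0$ and $p(D(\emptyset))\le1$.
\end{proof}

To compare with~\eqref{eq:KS}, take an unscaled CRSWF abstraction without chance error, and $w=p$. By Lemma~\ref{lem:crswf},
\[
e(I,a)=\max_{J\in f_I}\sum_{z\in Z(I,a)}p(z)\bigl(u(z)-u(\phi(z))\bigr).
\]
Thus~\eqref{eq:nash} charges a leaf once, at the player's last decision, while~\eqref{eq:KS} charges it twice at every decision above it. For exact equilibria of such games, our bound is at most half the earlier one, and it can be smaller by a factor of $2H$.

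The hypothesis of bounded immediate regret, used in Theorem 1 of~\cite{KS16}, yields less. The next bound is exact, as Section~\ref{sec:lower} shows.

\begin{theorem}\label{thm:imm}
Suppose that merged sets have equal heights and that the abstraction is $(\rho,\tau)$-close at $\sigma$. If $\sigma$ has immediate regret at most $r$, then it is a $\gamma_H$-self-trembling equilibrium of $\Gamma$, where
\[
\gamma_H=\min\Bigl\{1,\ \beta_H+\sum_{h=1}^H(1-\tau)^{H-h}(\beta_h+r)\Bigr\}.
\]
For $\tau=0$, this is $\min\{1,(H+1)\rho+Hr\}$.
\end{theorem}
\begin{proof}
We have $\gamma_h=\min\{1,g_h\}$, where $g_0=\rho$ and $g_h=r+\beta_h+\tau+(1-\tau)g_{h-1}$. This sequence is nondecreasing. We prove by induction that for all merged reachable $I,J$ of height $h$, possibly equal,
\[
V^\sigma(I)-V^\sigma(J)\le\beta_h\qquad\text{and}\qquad V^*(I)-V^\sigma(J)\le\gamma_h.
\]
For each $a$, couple the steps from $(I,a)$ and $(J,a)$. Their values under $\sigma$ differ by at most $\beta_{h-1}$ when the outcomes agree, and by at most $1$ otherwise. So $Q^\sigma(I,a)-Q^\sigma(J,a)\le\beta_h$. Averaging over $a$ gives the first inequality.

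Next, let $a$ be optimal at $I$. By the regret assumption, some reachable $J'\in f_I$ has $Q^\sigma(J',a)\le V^\sigma(J')+r$. By the first inequality, this is at most $V^\sigma(J)+\beta_h+r$. Coupling the steps from $(I,a)$ and $(J',a)$ gives $V^*(I)-Q^\sigma(J',a)\le\tau+(1-\tau)\gamma_{h-1}$. Hence $V^*(I)-V^\sigma(J)\le g_h$. The bound $1$ is trivial.
\end{proof}

A weighting imposes one consistent system of scales, while~\cite{KS16} allows an unrelated scale for every pair. In that generality the dependence on height remains, but the factor $2$ can still be removed for Nash equilibria.

\begin{theorem}\label{thm:scaled}
Suppose that merged sets have equal heights, and let $\sigma$ be an $\epsilon'$-Nash equilibrium of $\Gamma'$. For each reachable $I$, let $E(I)$ have the following property. For every reachable $J\in f_I$ and every abstract $\sigma_i'$, there is $\delta\ge0$ with $|Q^{\sigma'}(I,a)-\delta Q^{\sigma'}(J,a)|\le E(I)$ for all $a$. Then player $i$ gains at most
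\[
\epsilon'+\max_\mu\sum_{I\in R(\mu)}p(I)E(I)
\]
by deviating in $\Gamma$.
\end{theorem}

The proof is in Appendix~\ref{app:scaled}. In a CRSWF abstraction without chance error, $\phi$ matches the laws of the continuations from $I$ and $J$. So we may take $E(I)=\max_J\epsilon^R_{I,J}\le\rho$, which halves~\eqref{eq:KS} and gives $H\rho$. The earlier bound $2H\rho$ for zero immediate regret is also valid in this case. Indeed, $Q^\sigma(J,a)\le V^\sigma(J)$ at one member implies $Q^\sigma(I,a)\le V^\sigma(I)+2\rho$ at all members, and~\eqref{eq:tele} applies with $\Phi=v^\sigma$.

\section{Existence and algorithms}

A game with imperfect recall need not have a Nash equilibrium in behavioral strategies~\cite{Wichardt08}. Abstract profiles meeting our bounds exist nevertheless. The proof applies Kakutani's theorem to a dynamic program, as Tang et al.~\cite{Tang24} do in the lossless case.

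\begin{theorem}\label{thm:exist}
If $\Gamma'$ is $(\rho,\tau)$-close at every abstract profile, then some abstract profile is a $\beta_H$-self-trembling equilibrium of $\Gamma$. Under the hypothesis of Theorem~\ref{thm:main}(c), the same holds with $\rho+\eta\sqrt H/4$ in place of $\beta_H$.
\end{theorem}
\begin{proof}
Fix $\theta\in(0,1)$. Let $\sigma^\theta$ mix $\sigma$ with the uniform distribution, with weight $\theta$, in every class. Compute each player's $q_{\ell_i}$ against $\sigma^\theta_{-i}$, with the standard weighting. The reachable sets, and hence the boxes $\mathcal L$, do not depend on $\sigma$. So $q_{\ell_i}$ is continuous in $(\sigma,\ell_i)$.

Map $(\sigma,(\ell_i)_i)$ to the set of all $(\sigma',(\ell_i')_i)$ such that $\ell_i'(x)=\max_aq_{\ell_i}(x,a)$ and $\sigma'(x,\cdot)$ is supported on the maximizers. This correspondence has a closed graph and nonempty convex values, so it has a fixed point. There, each $\sigma_i$ has $\pr\le0$ against $\sigma^\theta_{-i}$, and Theorem~\ref{thm:main} applies. Let $\theta\to0$ along a sequence for which the profiles converge. The bounds pass to the limit, since $V^*(I)$ and $V^\sigma(I)$ are continuous at every profile at which $I$ is reachable.
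\end{proof}

Next we give a reach-weighted bound that can be evaluated before any strategy is known. Call a weighting \emph{fixed} if it does not depend on $\sigma_{-i}$ and is valid for all $\sigma_{-i}$. An example is $w^\circ$, the value of $p$ when the opponents play uniformly. In a CRSWF abstraction, assign the following \emph{charges} to a leaf $z\in Z(I,a)$ and a set $K\in D(I,a)$:
\[
\chi(z)=\max_{J\in f_I}\Bigl[u(z)-\frac{w(I)\,\pi_0(\phi(z))}{w(J)\,\pi_0(z)}\,u(\phi(z))\Bigr]^+,\qquad
\chi(K)=\max_{J\in f_I}\Bigl[1-\frac{w(I)\,W(J,a,f_K)}{w(J)\,W(I,a,f_K)}\Bigr]^+ .
\]
Steps with $\pi_0(z)=0$ or $w(K)=0$ have charge $0$.

\begin{proposition}\label{prop:exante}
Take a CRSWF abstraction, a fixed weighting and any abstract $\sigma_{-i}$. Then $\sum_{I\in R(\mu)}e(I,\mu(I))$ is at most the expected total charge of a play under $(\mu,\sigma_{-i})$. Under the hypothesis of Theorem~\ref{thm:main}(c), and with $w=w^\circ$, every play has total charge at most $\rho+H\eta$.
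\end{proposition}
\begin{proof}
Property 1 of Definition~\ref{def:crswf} gives $p(\phi(z))=p(z)\pi_0(\phi(z))/\pi_0(z)$ when $\pi_0(z)>0$. So the payoff part of $e(I,a)$ is at most $\sum_{z\in Z(I,a)}p(z)\chi(z)$. Since $c(x)W(I,a,x)\le p(D(I,a)\cap x)$, the remaining part is at most $\sum_{K\in D(I,a)}p(K)\chi(K)$. Summing over $R(\mu)$ proves the first claim.

For $w^\circ$, Lemma~\ref{lem:crswf} shows that both fractions in the charges are at least $e^{-\eta}\ge1-\eta$. Hence $\chi(z)\le\rho+\eta$ and $\chi(K)\le\eta$. A play has at most $H$ charged steps, and at most one of them is a leaf.
\end{proof}

The expected charge can be bounded for all profiles at once by one backward pass that averages at nature's nodes and maximizes elsewhere. With~\eqref{eq:nash}, this gives a valid ex-ante bound for every CRSWF abstraction.

Fixed weightings also lead to an algorithm, which we call \emph{pessimistic CFR}. Suppose that merged sets have equal heights. In round $t$, play each action of a class in proportion to the positive part of its cumulative regret, or uniformly if no regret is positive. Compute the pessimistic value of this strategy $\sigma^t_i$ against $\sigma^t_{-i}$, in order of increasing height. Then add $\pr^t(x,a)$ to the cumulative regrets. As in CFR, there is one regret per class and action, and a round takes time linear in the size of the game tree.

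\begin{theorem}\label{thm:cfr}
Let player $i$ have $m$ classes, each with at most $k$ actions, and use pessimistic CFR. Against any abstract $\sigma^1_{-i},\dots,\sigma^T_{-i}$, and for every pure strategy $\mu$ in $\Gamma$,
\[
\frac1T\sum_{t=1}^T\bigl(U^t(\mu)-U^t(\sigma_i^t)\bigr)\le\sqrt{\frac{kmH}{T}}+\frac1T\sum_{t=1}^T\sum_{I\in R(\mu)}e^t(I,\mu(I)).
\]
Under the hypothesis of Theorem~\ref{thm:main}(c), and with $w=w^\circ$, the last term is at most $\rho+H\eta$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}(a) and Proposition~\ref{prop:exante}, it suffices to show that
\[
S=\sum_{I\in R(\mu)}w(I)\sum_t\pr^t(f_I,\mu(I))\le\sqrt{kmHT}.
\]
The vector $\pr^t(x,\cdot)$ is orthogonal to $\sigma^t(x,\cdot)$, and hence to the positive part of the preceding cumulative regret. Its entries have absolute value at most $c^t(x)$. So, as usual for regret matching~\cite{HM00}, the squared norm of that positive part grows by at most $k\,c^t(x)^2$ in round $t$. This gives $\sum_t\pr^t(x,a)\le(k\sum_tc^t(x)^2)^{1/2}$ for all $a$.

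Let $n^t(x)=p^t(R(\mu)\cap x)$. A play visits each class at most once, so $n^t(x)\le1$. Also $\sum_xn^t(x)\le H$ and $w(R(\mu)\cap x)\,c^t(x)\le n^t(x)$. By the Cauchy--Schwarz inequality,
\[
S\le\sum_x\Bigl(k\sum_tn^t(x)^2\Bigr)^{1/2}\le\Bigl(km\sum_{t,x}n^t(x)\Bigr)^{1/2}\le\sqrt{kmHT}.\qedhere
\]
\end{proof}

In a two-player constant-sum game, it follows that the uniform mixtures of the iterates form an $\epsilon$-Nash equilibrium of $\Gamma$, where $\epsilon$ is the sum of the two players' bounds. Under imperfect recall, such a mixture need not be an abstract behavioral strategy. Without chance error it can be replaced by one, as we prove in Appendix~\ref{app:average}.

\begin{proposition}\label{prop:average}
Let $\Gamma$ be two-player constant-sum. Let $\Gamma'$ be unscaled CRSWF, with reward error $\rho$ and no chance error. If both players run pessimistic CFR with $w^\circ$, then a weighted average of the iterates in each class is an abstract profile that is a $(6\rho+2\sqrt{kmH/T})$-Nash equilibrium of $\Gamma$. Here $k$ and $m$ are bounds for both players.
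\end{proposition}

\section{Worst-case examples}\label{sec:lower}

We now show that the bounds cannot be improved. All the examples are CRSWF abstractions of games with a single player. Adding an opponent who never moves makes them constant-sum.

\begin{theorem}\label{thm:lower}
Let $H\ge1$, $\rho,\tau\in[0,1)$ and $r\ge0$. Each of the following losses can be approached arbitrarily closely.
\begin{enumerate}
\item[(a)] $\beta_H$, for every abstract strategy, in an unscaled $(\rho,\tau)$-close abstraction.
\item[(b)] $\Pr(|\mathcal N|\le\omega)$, for every abstract strategy, in an unscaled abstraction with no reward error and relative chance error $\eta=4\omega/\sqrt H$, as $H\to\infty$ through odd values. Here $\omega>0$ is fixed and $\mathcal N$ is standard normal.
\item[(c)] $\gamma_H$, at some information set, for a strategy with immediate regret at most $r$, in an unscaled $(\rho,\tau)$-close abstraction.
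\item[(d)] With scaled reward error $\rho\le1/2$ and no chance error: $1-(1-\rho)^H$ for every abstract strategy, and $1-(1-2\rho)^H$ at some information set for a strategy with zero immediate regret.
\item[(e)] $H\rho$, as a lower bound on the limiting average regret of CFR, in an unscaled abstraction with reward error $\rho$ and no chance error, provided $2\le H\le1/\rho$.
\end{enumerate}
\end{theorem}

For small $\omega$, the loss in (b) is about $\sqrt{2/\pi}\,\omega$, and the upper bound of Theorem~\ref{thm:nash} is $\omega$. For small $\rho$, the losses in (d) are asymptotic to $H\rho$ and $2H\rho$.

\begin{proof}
A \emph{lottery} is a move of nature with three edges. One continues the game and has probability $\kappa=1-\tau$. The other two end the game with payoffs $1$ and $0$. A \emph{good} lottery puts the remaining probability $\tau$ on payoff $1$, and a \emph{bad} lottery puts it on payoff $0$. In every example, $\Gamma$ has perfect information, and $\phi$ preserves the labels of all moves from the merged decision onward.

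The \emph{guessing game} has $H$ rounds. In each, nature shows a uniform symbol from $\{1,\dots,n\}$ and the player names a symbol. The abstraction hides all symbols and past guesses. In $\Gamma$ the player can always be right. An abstract strategy is never right with probability at least $1-H/n$. We let $n\to\infty$.

(a) In the guessing game, follow a right guess by a good lottery and a wrong guess by a bad one. A play that survives all $H$ lotteries pays $\rho$ if the last guess was right, and $0$ otherwise. Coupling the continuing edges shows $(\rho,\tau)$-closeness. Being always right earns $1-\kappa^H+\kappa^H\rho=\beta_H$, and being never right earns $0$.

(b) Instead, follow each guess by a coin toss, which the abstraction remembers. Heads has probability $\alpha=1/(1+e^{-\eta/2})$ after a right guess, and $1-\alpha$ after a wrong one. The payoff is $1$ if most tosses are heads, and $0$ otherwise. For a merged pair, $\pi_0(z)/\pi_0(\phi(z))$ is a constant times a factor in $\{e^{-\eta/2},1,e^{\eta/2}\}$ from the current toss. So the relative chance error is at most $\eta$. As $n\to\infty$, the loss tends to $2\Pr(\mathrm{Bin}(H,\alpha)>H/2)-1$. Since $\alpha=1/2+\eta/8+O(\eta^3)$, the central limit theorem gives the claim.

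(c) We may assume that $\rho+\tau+r>0$. Fix $\theta\in(0,1)$, and define
\[
d_H=0,\qquad d_{h-1}=\min\{1-\rho,\ d_h+\theta(\beta_h+r)\kappa^{-h}\}.
\]
For $1\le h\le H$ there are two kinds of decision node, $A_h$ and $B_h$, with actions \emph{stop} and \emph{go}. All copies of $A_h$ and $B_h$ form one class $x_h$. The actions have the following consequences.
\begin{center}
\begin{tabular}{lll}
\hline
 & stop & go\\
\hline
$A_h$ & $h$ bad lotteries, then payoff $d_h$ & a good lottery, then a copy of $A_{h-1}$\\
$B_h$ & $h$ good lotteries, then payoff $d_h+\rho$ & a bad lottery, then a copy of $A_{h-1}$\\
\hline
\end{tabular}
\end{center}
For $h=1$, the copy of $A_0$ is a leaf, with payoff $d_0+\rho$ below $A_1$ and $d_0$ below $B_1$. Consecutive lotteries after stop are separated by one-action decisions. These are merged when they have the same $h$ and the same position. The abstraction is $(\rho,\tau)$-close.

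Let $\sigma$ always stop. Then
\[
V^\sigma(A_h)=\kappa^hd_h,\qquad V^\sigma(B_h)=\kappa^hd_h+\beta_h,\qquad Q^\sigma(B_h,\text{go})=\kappa^hd_{h-1}.
\]
So the regret for go at $B_h$ is at most $\theta(\beta_h+r)-\beta_h<r$. At the root, let nature choose among $A_H,B_H,\dots,B_1$, giving $A_H$ a positive probability much smaller than that of $B_H$. No other $A$ node is visited under $\sigma$, so $\sigma$ has immediate regret at most $r$. From $A_H$, it earns $0$. Always going earns $\beta_H+\kappa^Hd_0$, which tends to $\gamma_H$ as $\theta\to1$.

(d) Assume $\rho>0$. In both examples, the payoff is a product of one factor in $(0,1]$ per decision. The scale $\delta_{I,J}$ is the ratio of the products accumulated before $I$ and before $J$. After scaling, matched leaves differ only in the factor of the merged decision, and by at most $\rho$.

For the first claim, use the guessing game with factor $1$ for a right guess and $1-\rho$ for a wrong one. For the second, use merged nodes $A_h,B_h$ with two actions, both leading to a copy of $A_{h-1}$, or to a leaf if $h=1$. The factors of the two actions are $(1,\,1-(1+\theta)\rho)$ at $A_h$, and $(1-\rho,\,1-\theta\rho)$ at $B_h$. Let $\sigma$ always take the second action, which is strictly better at $B_h$. Let nature choose among $A_H,B_H,\dots,B_1$, with probabilities increasing so quickly that $B_h$ determines the sign of the regret of its class. Then $\sigma$ has zero immediate regret, and it loses $1-(1-(1+\theta)\rho)^H$ at $A_H$. Let $\theta\to1$.

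(e) Assume $\rho>0$. Take the game of (c) with $\tau=r=0$ and with $H-1$ levels, so that $d_{h-1}=d_h+\theta\rho$. Change the root as follows. With probability $1-\xi$, nature moves to $A_{H-1}$. With probability $\xi$, it moves to an unmerged decision that has $M_h$ actions leading to copies of $B_h$, for each $h$. The game now has height $H$.

Let $y^t_h$ be the probability that CFR plays go at $x_h$ in round $t$, and put $y_0^t=0$. CFR's regret for stop at $x_h$ in that round is $y_h^t\Delta_h^t$, where
\[
\Delta_h^t=\sum_{I\in x_h}p(I)\bigl(Q^{\sigma^t}(I,\text{stop})-Q^{\sigma^t}(I,\text{go})\bigr).
\]
If $y^t_{h-1}=0$, each copy of $B_h$ contributes $\xi(1-\theta)\rho>0$. The number of copies of $A_h$ depends only on the $M_j$ with $j>h$. So we can choose $M_{H-1},\dots,M_1$ in turn so that $\Delta_h^t\ge1$ whenever $y_{h-1}^t=0$. In general we then have $\Delta_h^t\ge1-p(x_h)\,y^t_{h-1}$.

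Regret matching ensures that $\sum_{t\le T}y_h^t\Delta_h^t\le O(\sqrt T)$. By induction on $h$, it follows that $\sum_{t\le T}y_h^t=O(\sqrt T)$. So CFR's average payoff from the initial $A_{H-1}$ tends to $0$, while always going earns $(1+\theta(H-1))\rho$ there. On the other branch, an optimal strategy does at least as well as CFR. Let $\theta\to1$ and $\xi\to0$.
\end{proof}

\section{Discussion}

The linear dependence of the reward term on height has two sources: inconsistent payoff scales, and the use of immediate regret as the criterion for a solution. When neither is present, the reward error is paid once, as it is under perfect recall. The second source affects algorithms as well as bounds. On the games of Theorem~\ref{thm:lower}(e), CFR has limiting average regret near $H\rho$, and pessimistic CFR has at most $\rho$.

Some questions remain open. With relative chance error, profiles with loss $\rho+\eta\sqrt H/4$ exist, but our guarantee for pessimistic CFR is $\rho+H\eta$. We do not know whether a learner with tables of abstract size can attain the smaller bound. We have treated only the merging of information sets, and not the removal of actions studied in~\cite{KS14,KS18}. Finally, our comparisons are worst-case ones, and we have not tested pessimistic CFR experimentally.

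\appendix

\section{Proof of Theorem~\ref{thm:scaled}}\label{app:scaled}

We first show that the members of a class can share one good mixed action.

\begin{lemma}\label{lem:mix}
Let $Q_1,\dots,Q_n$ be nonnegative vectors indexed by a finite set of actions. Suppose that for all $j,l$ there is $\delta_{jl}\ge0$ with $\|Q_j-\delta_{jl}Q_l\|_\infty\le E_j$. Then some distribution $\alpha$ on actions satisfies $\max_aQ_j(a)-\langle\alpha,Q_j\rangle\le E_j$ for all $j$.
\end{lemma}
\begin{proof}
By compactness, we may assume that all $E_j$ are positive. After dividing $Q_j$ by $E_j$ and adjusting the scales, we may assume that they all equal $1$. Let $a_j$ maximize $Q_j$, and put $L_{jl}=Q_j(a_j)-Q_j(a_l)\ge0$.

We claim that $L_{jl}+L_{lj}\le2$. If $\delta=\delta_{jl}\ge1$, then
\[
L_{jl}+L_{lj}\le L_{jl}+\delta L_{lj}=(Q_j-\delta Q_l)(a_j)-(Q_j-\delta Q_l)(a_l)\le2.
\]
The case $\delta_{lj}\ge1$ is symmetric. If both scales are below $1$, nonnegativity gives $Q_j-Q_l\le Q_j-\delta_{jl}Q_l\le1$ in every coordinate, and likewise $Q_l-Q_j\le1$. The displayed calculation then applies with $\delta=1$.

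The zero-sum game with the skew-symmetric matrix $L-L^{\top}$ has value $0$. So some distribution $y$ satisfies $\sum_ly_l(L_{jl}-L_{lj})\le0$ for all $j$. Therefore
\[
\sum_ly_lL_{jl}\le\tfrac12\sum_ly_l(L_{jl}+L_{lj})\le1.
\]
Let $\alpha$ draw $l$ from $y$ and play $a_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scaled}]
Build an abstract strategy $\sigma_i'$ in order of increasing height. When a class is treated, the vectors $Q^{\sigma'}(I,\cdot)$ of its reachable members are already determined. Play the distribution that Lemma~\ref{lem:mix} gives for them. Then $Q^{\sigma'}(I,a)-V^{\sigma'}(I)\le E(I)$ for all reachable $I$ and all $a$. By~\eqref{eq:tele} with $\Phi=v^{\sigma'}$, we get $U(\mu)-U(\sigma_i')\le\sum_{I\in R(\mu)}p(I)E(I)$, where unreachable sets contribute zero. Finally, $U(\sigma_i')\le U(\sigma_i)+\epsilon'$.
\end{proof}

\section{Proof of Proposition~\ref{prop:average}}\label{app:average}

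\begin{proof}
We average occupancy measures, as is standard for Markov decision processes. Fix a player, let $w=w^\circ$, and discard the sets of weight zero, which are never reached. By Lemma~\ref{lem:crswf} with $\eta=0$, the ratio $P(x,a,x')=W(I,a,x')/w(I)$ is the same for all $I\in x$. Let $\pi^\sigma_i(I)$ be the product of the player's own probabilities on the way to $I$. For abstract $\sigma$, put
\[
F^\sigma(x,a)=\sigma(x,a)\sum_{I\in x}\pi^\sigma_i(I)\,w(I).
\]
Grouping the members of $x'$ by the player's preceding move gives
\[
\sum_{a'}F^\sigma(x',a')=w(D(\emptyset)\cap x')+\sum_{x,a}F^\sigma(x,a)P(x,a,x').
\]
The average $\bar F=\frac1T\sum_tF^{\sigma^t}$ satisfies the same equations. Let $\hat\sigma(x,\cdot)$ be proportional to $\bar F(x,\cdot)$, and arbitrary if that vector is zero. Induction from the greatest height downward shows that $F^{\hat\sigma}=\bar F$.

Fix an abstract strategy of the opponent, and let $g(x,a)=\min_{J\in x}G(J,a)/w(J)$. Lemma~\ref{lem:crswf} gives $p(z)=\frac{w(I)}{w(J)}p(\phi(z))$. Hence
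\[
0\le G(I,a)-w(I)g(f_I,a)\le\rho\,p(Z(I,a)).
\]
Multiply by $\pi_i^\sigma(I)\sigma(I,a)$ and sum over $I$ and $a$. This shows that $U(\sigma)$ exceeds $G(\emptyset)+\sum_{x,a}F^\sigma(x,a)g(x,a)$ by an amount in $[0,\rho]$. The latter expression is affine in $F^\sigma$, so
\begin{equation}\label{eq:avg}
U(\hat\sigma)\ge\frac1T\sum_tU(\sigma^t)-\rho
\end{equation}
against every abstract strategy of the opponent.

Write $U_1,U_2$ for the two players' expected payoffs. By Proposition~\ref{prop:pess} and Theorem~\ref{thm:main}(c), player 2 has an abstract strategy $y$ within $\rho$ of her best response to $\hat\sigma_1$ in $\Gamma$. We apply~\eqref{eq:avg} to player 1, use the constant sum, and then apply Theorem~\ref{thm:cfr} to player 2:
\[
\max_\mu U_2(\hat\sigma_1,\mu)\le U_2(\hat\sigma_1,y)+\rho\le\frac1T\sum_tU_2(\sigma_1^t,y)+2\rho\le\frac1T\sum_tU_2(\sigma^t)+3\rho+\sqrt{\frac{kmH}T}.
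\]
Add the corresponding inequality for player 1. Since $U_1+U_2$ is constant, the two players' gains from deviating at $\hat\sigma$ sum to at most $6\rho+2\sqrt{kmH/T}$.
\end{proof}

\end{document}
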